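\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Bergman kernel expansion for sequences of line bundles]
{A short proof of the Bergman kernel expansion for sequences of
line bundles on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(L_p,h_p)$ be Hermitian holomorphic line bundles on a compact
K\"ahler manifold whose normalized curvatures converge to a K\"ahler form
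at a polynomial rate. We give a short proof of the $\cC^\infty$ expansion
of their Bergman kernel functions, due to Coman, Lu, Ma and Marinescu.
The reproducing section at a point is approximated by one polynomial,
given by a linear recursion, and derivatives are recovered by
interpolation. The only global input is H\"ormander's $L^2$ estimate.
We also restore a term missing from the original formula for the second
coefficient.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}\label{s0}

An integral K\"ahler form $\omega$ on a compact complex manifold is
quantized by the spaces of holomorphic sections of the powers $L^p$ of a
line bundle with Chern form $\omega$. The semiclassical limit is governed
by the expansion of the Bergman kernel of $L^p$, which goes back to Tian
\cite{T90}, Catlin \cite{C99} and Zelditch \cite{Z98}; see also
\cite{DLM06,MM07}. To allow forms that are not integral, Coman, Lu, Ma
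and Marinescu \cite{CLMM} replaced the powers by bundles $L_p$ whose
curvatures are only close to multiples of $\omega$. They showed that the
expansion persists up to the order of this approximation. Our aim is to
prove their theorem by elementary means.

Consider a compact K\"ahler manifold $(X,\vartheta)$ of dimension $n$ and
holomorphic line bundles $L_p$, $p\geqslant1$, with smooth Hermitian
metrics $h_p$ and Chern forms $c_1(L_p,h_p)=\frac{i}{2\pi}R^{L_p}$.
Sections are measured by
$\|s\|_p^2=\int_X|s|_{h_p}^2\,\vartheta^n/n!$. If $\{S_j\}$ is an
orthonormal basis of $H^0(X,L_p)$, the Bergman kernel function is
\begin{equation}\label{e:P}
P_p(x)=\sum_j|S_j(x)|^2_{h_p}
=\max\big\{|s(x)|^2_{h_p}:\ s\in H^0(X,L_p),\ \|s\|_p\leqslant1\big\}.
\end{equation}
An estimate is said to hold in $\cC^\infty$ if it holds in each $\cC^k$
norm, with a constant depending on $k$. We prove
\cite[Theorem 0.1]{CLMM} in the following form.

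\begin{thm}\label{t1}
Let $\omega$ be a K\"ahler form on $X$, let $a>0$, and let $A_p>0$ tend
to infinity. Suppose that
\begin{equation}\label{e:hyp}
\omega_p:=A_p^{-1}c_1(L_p,h_p)=\omega+O(A_p^{-a})
\quad\text{in }\cC^\infty.
\end{equation}
Then there are smooth functions $\bb_j$ on $X$, $0\leqslant j<a$,
depending only on $\omega$ and $\vartheta$, such that as $p\to\infty$,
\begin{equation}\label{e:main}
P_p=\sum_{0\leqslant j<a}A_p^{n-j}\,\bb_j+O(A_p^{n-a})
\quad\text{in }\cC^\infty.
\end{equation}
One has $\bb_0=\omega^n/\vartheta^n$ and, if $a>1$,
\begin{equation}\label{e:b1}
\bb_1=\frac{\bb_0}{8\pi}\big(r^X_\omega-2\Delta_\omega\log\bb_0\big).
\end{equation}
Here $r^X_\omega$ is the scalar curvature and $\Delta_\omega$ the
nonnegative Laplacian of the Riemannian metric $\omega(\cdot,J\cdot)$.
\end{thm}

In \cite{CLMM} the coefficient $\bb_1$ is stated without the Laplacian
term. The two formulas agree when $\omega^n/\vartheta^n$ is constant, for
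instance when $\vartheta=\omega$. In general the term is needed, as an
exact computation on $\mathbb P^1$ shows (Remark \ref{r:ex}). For tensor
powers, \eqref{e:b1} is the known formula; see \cite{Lu00} and
\cite[\S4.1]{MM07}.

The theorem contains the full expansion for $L_p=L^p$, where $A_p=p$ and
$a$ is arbitrary. It also applies to
$L_p=\bigotimes_jF_j^{m_{j,p}}$ when $m_{j,p}/p=r_j+O(p^{-a})$ and
$\sum_jr_jc_1(F_j,h^{F_j})>0$, which is the situation of
\cite[Theorem 0.3]{CLMM}.

The proof in \cite{CLMM} uses the analytic localization of
\cite{DLM06,MM07}: spectral gaps for Dirac operators, finite propagation
speed, a model bundle on $\C^n$, and weighted Sobolev estimates for
resolvents. The recent study of heat kernels for such sequences
\cite{LMMW} is based on the same technique. For tensor powers there are
more direct proofs. Berman, Berndtsson and Sj\"ostrand \cite{BBS08}, and
later Hitrik and Stone \cite{HS}, build local kernels from almost
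holomorphic extensions and contour deformations. Liu and Lu \cite{LL16}
invert a Gram matrix of peak sections whose size grows with $p$. Hezari,
Kelleher, Seto and Xu \cite{HKSX16} perturb the Bargmann--Fock kernel.

The last of these is the most elementary proof known to us, and it is the
closest to ours. From it we take the idea of treating the rescaled weight
as a perturbed Gaussian on a shrinking neighborhood, and of solving for
the reproducing property order by order while keeping track of parity.
The passage from local to global sections by the $L^2$ estimate comes
from \cite{T90,BBS08}. We simplify this scheme in four places.

\begin{enumerate}
\item Only the value at the center is reproduced. In place of a kernel in
two variables and the combinatorial construction of its coefficients
\cite[Proposition 2.1]{HKSX16}, there is one holomorphic polynomial,
defined by the recursion \eqref{e:rec}.
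\item The three remainder lemmas of \cite[\S3]{HKSX16}, including an
iterated integration by parts, are replaced by one application of
Taylor's formula and the rotation invariance of a ball.
\item The number $P_p(x)$ is computed as a squared $L^2$ norm. So we need
neither an a priori bound for $P_p$ nor pointwise estimates for solutions
of the $\db$-equation; compare \cite[\S3]{BBS08} and
\cite[\S4]{HKSX16}.
\item The approximating sections are never differentiated in $x$, and the
smooth families of Bochner coordinates of \cite{HKSX16,LL16} are not
needed. Derivative estimates follow from the uniform estimate by
interpolation, a device familiar from the theory of symbols
\cite[Proposition 18.1.4]{Ho85}.
\end{enumerate}
The methods of \cite{BBS08,CLMM,HKSX16} also describe the kernel near the
diagonal, which we do not attempt. No earlier result on Bergman kernel
asymptotics is used below.

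Section \ref{s1} recalls the $L^2$ estimate and writes the norm near a
point as a perturbed Gaussian norm. Section \ref{s2} constructs the
reproducing polynomial and deduces Theorem \ref{t1}.

\section{Reduction to a Gaussian weight}\label{s1}

This section prepares the local data. Fix a holomorphic chart $(U,\zeta)$
whose image is a polydisc, and put
\[
t=A_p^{-1/2}.
\]
\emph{All estimates are for $x$ in an arbitrary compact subset of $U$ and
for $p$ large.} Constants may depend on this compact set and on orders of
expansion or differentiation, but not on $x$ or $p$. We write
$O(t^\infty)$ for a quantity which is $O(t^m)$ for every $m$.

\subsection{The $L^2$ estimate}
We use H\"ormander's estimate \cite{Ho65} in the following standard form.
It is \cite[Th\'eor\`eme 4.1]{De82} applied to $\db u$, viewed as an
$(n,1)$-form with values in $L\otimes K_X^*$.

\begin{thm}\label{t:H}
Let $L$ be a Hermitian holomorphic line bundle on the compact K\"ahler
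manifold $(X,\vartheta)$ with $iR^L+iR^{K_X^*}\geqslant\vartheta$. If $u$
is a smooth section of $L$ and $v$ is its orthogonal projection to
$H^0(X,L)$, then $\|u-v\|_{L^2}\leqslant C\|\db u\|_{L^2}$, where $C$ is
an absolute constant.
\end{thm}

By \eqref{e:hyp}, the curvature condition holds for $L_p$ when $p$ is
large.

\subsection{Local frames}

\begin{lemma}\label{l:frame}
There are real functions $\phi_p$, convergent in $\cC^\infty(U)$, and
holomorphic frames $\sigma_p$ of $L_p|_U$ such that
$\frac i2\partial\db\phi_p=\omega_p$ and
$|\sigma_p|^2_{h_p}=e^{-\pi A_p\phi_p}$.
\end{lemma}

\begin{proof}
By the $\partial\db$-lemma on a polydisc, $\frac i2\partial\db$ maps the
Fr\'echet space $\cC^\infty(U,\R)$ onto the Fr\'echet space of smooth
closed real $(1,1)$-forms on $U$. By the open mapping theorem, the
convergent sequence $\omega_p$ lifts to a convergent sequence $\phi_p$.
The metric $e^{\pi A_p\phi_p}h_p$ is flat and $U$ is simply connected, so
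its Chern connection has a parallel unit section $\sigma_p$. A parallel
section is holomorphic.
\end{proof}

Fix an integer $N\geqslant1$ and a point $x\in U$. Let $G$ be the
positive Hermitian matrix with
$\omega_p(x)=\frac i2\partial\db(\zeta^*G\zeta)$, and use the coordinates
$z=G^{1/2}(\zeta-\zeta(x))$. In the Taylor series of $\phi_p$ at $z=0$,
the terms in $z^\alpha$ and $\ov z^\alpha$ with $|\alpha|\leqslant N+1$
add up to $2\operatorname{Re}H$ for a holomorphic polynomial $H$. Set
$\sigma=e^{\pi A_pH}\sigma_p$. With $\lambda$ the Lebesgue measure, we
then have
\begin{equation}\label{e:normal}
|\sigma|^2_{h_p}=e^{-\pi A_p(|z|^2+\psi(z))},\qquad
\frac{\vartheta^n}{n!}=\rho\,e^{\ell(z)}\,d\lambda(z),\qquad
\rho=\frac{\vartheta^n}{\omega_p^n}(x),
\end{equation}
where $\psi=O(|z|^3)$ and $\ell(0)=0$. The real functions $\psi$ and
$\ell$ are uniformly bounded in every $\cC^k$ norm on a ball
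$|z|\leqslant r$ of fixed radius.

Denote by $\psi_k$ and $\ell_k$ their homogeneous Taylor terms of degree
$k$. For $k\leqslant N+1$, each monomial of $\psi_k$ involves both $z$
and $\ov z$, so its coefficient can be read off from
$\frac i2\partial\db(|z|^2+\psi)=\omega_p$. Since $G^{1/2}$ is a smooth
function of $G$, we obtain:
\begin{itemize}
\item[$(*)$] For $k<N$, the coefficients of $\psi_{k+2}$ and $\ell_k$ are
smooth functions of the $k$-jets of $\omega_p$ and $\vartheta$ at $x$ in
the chart $\zeta$. These functions do not depend on $x$, $p$ or $N$.
\end{itemize}

\subsection{The rescaled weight}
Put $z=tw$. We work on the ball $B=\{|w|<t^{-1/3}\}$, that is,
$|z|<t^{2/3}$. The Gaussian measure
$d\gamma=e^{-\pi|w|^2}d\lambda(w)$ satisfies
\begin{gather}
\int_{\C^n}w^\alpha\ov w^\beta\,d\gamma
=\delta_{\alpha\beta}\,\frac{\alpha!}{\pi^{|\alpha|}}\,,\label{e:mom}\\
\int_{|w|\geqslant t^{-1/3}/2}(1+|w|)^m\,d\gamma=O(t^\infty)
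\quad\text{for every }m.\label{e:tail}
\end{gather}
By \eqref{e:normal},
\begin{equation}\label{e:W}
|\sigma|^2_{h_p}\frac{\vartheta^n}{n!}=\rho\,t^{2n}\,W(t,w)\,d\gamma,
\qquad
W(\tau,w):=\exp\big(\ell(\tau w)-\pi\tau^{-2}\psi(\tau w)\big).
\end{equation}
The identity
$\tau^{-2}\psi(\tau w)=\int_0^1(1-\xi)\,(D^2\psi)_{\xi\tau w}(w,w)\,d\xi$
shows that $W$ is smooth up to $\tau=0$, that $W(0,w)=1$, and that
$|\partial_\tau^k\log W|\leqslant C_k(1+|w|)^{k+2}$ for $k\geqslant1$.
As $t|w|^3\leqslant1$ on $B$, the case $k=1$ bounds $\log W$. Hence
\begin{equation}\label{e:West}
C^{-1}\leqslant W\leqslant C,\qquad
|\partial_\tau^kW|\leqslant C_k(1+|w|)^{3k}
\qquad(w\in B,\ 0\leqslant\tau\leqslant t).
\end{equation}
The formal Taylor series of $W$ at $\tau=0$ is
\begin{equation}\label{e:Wk}
\sum_{k\geqslant0}\tau^kW_k(w)
=\exp\sum_{k\geqslant1}\tau^k\big(\ell_k(w)-\pi\psi_{k+2}(w)\big).
\end{equation}
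Thus $W_0=1$, and $W_k$ is a polynomial in $w,\ov w$ with bounded
coefficients, of degree at most $3k$ and of the same parity as $k$.

\section{Expansion of the Bergman kernel function}\label{s2}

We now construct a polynomial that reproduces the value at $0$ for the
weight $W=W(t,\cdot)$, and we compare it with the section that reproduces
the value at $x$.

\subsection{The reproducing polynomial}
On polynomials in $w,\ov w$, the Bargmann projection is the linear map
$\Pi(w^\alpha\ov w^\beta)=\pi^{-|\beta|}\partial_w^\beta w^\alpha$.
It fixes holomorphic polynomials, preserves parity and does not raise the
degree. By \eqref{e:mom},
\begin{equation}\label{e:Pi}
\int_{\C^n}g\,\ov Q\,d\gamma=\int_{\C^n}g\,\ov{\Pi Q}\,d\gamma
\end{equation}
for every polynomial $Q$ and every holomorphic polynomial $g$. We solve
the equation $\Pi(Wq)=1$ modulo $t^N$ by setting
\begin{equation}\label{e:rec}
q=\sum_{k<N}t^kq_k,\qquad q_0=1,\qquad
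q_k=-\sum_{j=1}^k\Pi(W_j\,q_{k-j}).
\end{equation}
By induction, $q_k$ is a holomorphic polynomial with bounded
coefficients, of degree at most $3k$ and of the same parity as $k$.

\begin{lemma}\label{l:rep}
Let $f$ be holomorphic near $\ov B$, and put
$\|f\|_B^2=\int_B|f|^2\,W\,d\gamma$. Then
\[
\Big|\int_Bf\,\ov q\,W\,d\gamma-f(0)\Big|\leqslant Ct^N\|f\|_B,
\]
with $C$ independent of $f$.
\end{lemma}

\begin{proof}
Apply Taylor's formula to
$\tau\mapsto W(\tau,w)\sum_{k<N}\tau^kq_k(w)$. By \eqref{e:West},
\[
|Wq-Q|\leqslant Ct^N(1+|w|)^{6N}\ \text{ on }B,\qquad\text{where }\
Q=\sum_{k<N}t^k\sum_{j=0}^kW_j\,q_{k-j}.
\]
Since $W\geqslant C^{-1}$, the Cauchy--Schwarz inequality gives
\[
\int_Bf\,\ov q\,W\,d\gamma=\int_Bf\,\ov Q\,d\gamma+O(t^N)\|f\|_B.
\]
The polynomial $Q$ has bounded coefficients and degree at most $3N$, and
$\Pi Q=1$ by \eqref{e:rec}. Let $g$ be the Taylor polynomial of $f$ of
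degree $3N$. Its coefficients are $O(\|f\|_B)$, by Cauchy's estimates on
the unit ball. The homogeneous terms of $f-g$ have degree greater than
$\deg Q$, so averaging over $w\mapsto e^{i\theta}w$ shows that they are
orthogonal to $Q$ in $L^2(B,\gamma)$. Using \eqref{e:tail}, we get
\[
\int_Bf\,\ov Q\,d\gamma=\int_Bg\,\ov Q\,d\gamma
=\int_{\C^n}g\,\ov Q\,d\gamma+O(t^\infty)\|f\|_B.
\]
By \eqref{e:Pi}, the last integral is $\int g\,d\gamma=g(0)=f(0)$.
\end{proof}

\subsection{The uniform expansion}
Define $\bb_{j,p}(x)=\rho^{-1}q_{2j}(0)$, using any $N>2j$. By $(*)$,
\eqref{e:Wk} and \eqref{e:rec}, this is a fixed smooth function of the
$2j$-jets of $\omega_p$ and $\vartheta$ at $x$. Let $\bb_j(x)$ be the
value of the same function on the jets of $\omega$ and $\vartheta$. Then
$\bb_{j,p}$ and $\bb_j$ are smooth on $U$, and
$\bb_0=\omega^n/\vartheta^n$. By \eqref{e:hyp} and the mean value
theorem,
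\begin{equation}\label{e:bjp}
\bb_{j,p}=\bb_j+O(A_p^{-a})\quad\text{in }\cC^\infty
\text{ on compact subsets of }U.
\end{equation}

\begin{prop}\label{p:C0}
For every integer $M\geqslant1$,
\[
A_p^{-n}P_p(x)=\sum_{j<M}A_p^{-j}\,\bb_{j,p}(x)+O(A_p^{-M}).
\]
\end{prop}

\begin{proof}
Take $N=2M$. Let $(\cdot,\cdot)$ be the $L^2$ inner product on $X$
divided by the constant $\rho t^{2n}$, and let $\|\cdot\|$ be its norm.
Write each $s\in H^0(X,L_p)$ near $\ov B$ as $s=f(w)\sigma$. Then
$\|f\|_B\leqslant\|s\|$ by \eqref{e:W}. Let $K\in H^0(X,L_p)$ be the
section with $(s,K)=f(0)$ for all $s$. Since $|\sigma(x)|_{h_p}=1$,
formula \eqref{e:P} says that
\begin{equation}\label{e:K}
\|K\|^2=\rho\,A_p^{-n}P_p(x).
\end{equation}

Fix a smooth function $\chi:\C^n\to[0,1]$ with compact support in the
open unit ball, equal to $1$ on the ball of radius $1/2$. Consider the
smooth global section
\[
u=\chi(t^{1/3}w)\,q(w)\,\sigma.
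\]
On the part of $B$ where $|w|\geqslant t^{-1/3}/2$, the
$L^2(Wd\gamma)$ norm of $q$ is $O(t^\infty)$, by \eqref{e:tail} and
\eqref{e:West}. On the rest of $B$ the cut-off equals $1$. Its
differential has $\vartheta$-norm $O(t^{-2/3})$, so
$\|\db u\|=O(t^\infty)$. For the same reason the cut-off may be inserted
in Lemma \ref{l:rep}. Applying that lemma to $f$ and then to $q$, for
which $\|q\|_B=O(1)$, we obtain
\begin{equation}\label{e:u}
(s,u-K)=O(t^N)\|s\|,\qquad \|u\|^2=q(0)+O(t^N).
\end{equation}

Let $v$ be the orthogonal projection of $u$ to $H^0(X,L_p)$. The choice
$s=v-K$ in \eqref{e:u} gives $\|v-K\|=O(t^N)$, and Theorem \ref{t:H}
gives $\|u-v\|=O(t^\infty)$. Hence $\|u-K\|=O(t^N)$. As $\|u\|$ is
bounded,
\[
\|K\|^2=\|u\|^2+O(t^N)=q(0)+O(t^N).
\]
Finally $q_k(0)=0$ for odd $k$, by parity, so the assertion follows from
\eqref{e:K}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
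It remains to estimate derivatives and to compute $\bb_1$.

\begin{proof}[Proof of \eqref{e:main}]
Let $D^m$ denote derivatives of order $m$ in the chart $\zeta$. We first
prove the crude bound
\begin{equation}\label{e:crude}
|D^m(A_p^{-n}P_p)(x)|\leqslant C_mA_p^{m/2}.
\end{equation}
Write the orthonormal basis as $S_j=A_p^{n/2}F_j(w)\sigma$ and put
$F=(F_j)_j$. Then
\[
A_p^{-n}P_p=|F(w)|^2\exp\big(-\pi|w|^2-\pi t^{-2}\psi(tw)\big).
\]
On $|w|\leqslant1$ the exponent is bounded together with each of its
$w$-derivatives, and the left side is bounded by Proposition \ref{p:C0}.
So the holomorphic map $F$ is bounded there. Cauchy's estimates bound its
derivatives at $0$, with constants independent of the dimension of the
target. Thus each derivative of $A_p^{-n}P_p$ in $w,\ov w$ is bounded at
$0$, which is \eqref{e:crude}.

Now fix $k\geqslant0$ and set
$R=A_p^{-n}P_p-\sum_{j<M}A_p^{-j}\bb_{j,p}$. On the ball of center $x$
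and small radius $\delta$ in the chart, the Taylor polynomial of $R$ of
degree $k$ is bounded by $\sup|R|+C\delta^{k+1}\sup|D^{k+1}R|$, the
suprema being taken on that ball. All norms on polynomials of degree at
most $k$ are equivalent, so after dilating to the unit ball we find
\[
|D^kR(x)|\leqslant C\big(\delta^{-k}\sup|R|+\delta\sup|D^{k+1}R|\big)
\leqslant C'\big(\delta^{-k}A_p^{-M}+\delta A_p^{(k+1)/2}\big).
\]
The second inequality uses Proposition \ref{p:C0}, \eqref{e:crude} and
\eqref{e:bjp}. Take $\delta=A_p^{-c}$ with $c=a+(k+1)/2$, and take
$M\geqslant a+kc$. Then $D^kR=O(A_p^{-a})$. By \eqref{e:bjp} we may,
within the same error, replace $\bb_{j,p}$ by $\bb_j$ and drop the terms
with $j\geqslant a$.

This proves \eqref{e:main} on compact subsets of $U$. The coefficients
$\bb_j$, $j<a$, of such an expansion are unique, so those coming from
different charts agree. Since $X$ is compact, \eqref{e:main} holds on
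$X$.
\end{proof}

\begin{proof}[Proof of \eqref{e:b1}]
Let $a>1$. We may compute $\bb_1(x)=\bb_0(x)q_2(0)$ in any chart, with
$\omega$ in place of $\omega_p$ and $N=3$. Choose coordinates
$z=\zeta$ centered at $x$ in which
$\omega=\frac i2\sum g_{j\ov k}\,dz_j\wedge d\ov z_k$ with
$g_{j\ov k}=\delta_{jk}+O(|z|^2)$. Then $\psi_3=0$. Write
$\ell_1=\mu+\ov\mu$ with $\mu$ complex linear. By \eqref{e:Wk} and
\eqref{e:rec},
\[
W_1=\ell_1,\qquad q_1=-\mu,\qquad
W_2=\ell_2-\pi\psi_4+\tfrac12\ell_1^2.
\]
Both $\frac12\ell_1^2$ and $\ell_1\mu$ have integral
$\int|\mu|^2d\gamma$. Put
$\cD=\sum_j\partial^2/\partial z_j\partial\ov z_j$. From \eqref{e:Pi}
with $g=1$ and from \eqref{e:mom}, we get
\[
q_2(0)=-\int_{\C^n}(W_2+W_1q_1)\,d\gamma
=\int_{\C^n}(\pi\psi_4-\ell_2)\,d\gamma
=\frac1{2\pi}\cD^2\psi_4-\frac1\pi\cD\ell_2.
\]
At $x$ one has $\Delta_\omega=-4\cD$ and
$r^X_\omega=-4\cD\log\det(g_{j\ov k})=-4\cD^2\psi_4$. Moreover
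$\rho e^\ell=\det(g_{j\ov k})/\bb_0$, so
$\cD\ell_2=\cD^2\psi_4-\cD\log\bb_0$ at $x$. Therefore
\[
q_2(0)=-\frac1{2\pi}\cD^2\psi_4+\frac1\pi\cD\log\bb_0
=\frac1{8\pi}\big(r^X_\omega-2\Delta_\omega\log\bb_0\big).\qedhere
\]
\end{proof}

\begin{rem}\label{r:ex}
The Laplacian term in \eqref{e:b1} cannot be omitted. Let
$X=\mathbb P^1$, let $L_p=\mathcal O(p)$ with the Fubini--Study metric,
and let $A_p=p$. Then $\omega$ is the Fubini--Study form of area $1$,
$r_\omega^X=8\pi$, and \eqref{e:hyp} holds for every $a$. The function
$y=|z|^2/(1+|z|^2)$ pushes $\omega$ forward to Lebesgue measure on
$[0,1]$. Take $\vartheta=(1+y)\omega$. The sections $1,z,\dots,z^p$ are
orthogonal and only the first is nonzero at $0$, so
\[
P_p(0)=\Big(\int_0^1(1-y)^p(1+y)\,dy\Big)^{-1}
=\frac{(p+1)(p+2)}{p+3}=p+\frac2{p+3}\,.
\]
Thus $\bb_1(0)=0$, whereas $\bb_0r^X_\omega/8\pi$ equals $1$ at $0$.
Formula \eqref{e:b1} gives the correct value, because
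$\Delta_\omega\log\bb_0(0)=4\pi$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBS08}
R.~Berman, B.~Berndtsson and J.~Sj\"ostrand,
\emph{A direct approach to Bergman kernel asymptotics for positive line
bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem{C99}
D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis
and geometry in several complex variables (Katata, 1997), Birkh\"auser,
Boston, 1999, 1--23.

\bibitem{CLMM}
D.~Coman, W.~Lu, X.~Ma and G.~Marinescu,
\emph{Bergman kernels and equidistribution for sequences of line bundles
on K\"ahler manifolds}, arXiv:2012.12019. All references are to the
version of December 2020.

\bibitem{DLM06}
X.~Dai, K.~Liu and X.~Ma,
\emph{On the asymptotic expansion of Bergman kernel},
J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem{De82}
J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un
fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
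k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{15} (1982), 457--511.

\bibitem{HKSX16}
H.~Hezari, C.~Kelleher, S.~Seto and H.~Xu,
\emph{Asymptotic expansion of the Bergman kernel via perturbation of the
Bargmann--Fock model}, J. Geom. Anal. \textbf{26} (2016), 2602--2638.
Numbering as in arXiv:1411.7438.

\bibitem{HS}
M.~Hitrik and M.~Stone, \emph{Asymptotics for Bergman projections with
smooth weights: a direct approach}, arXiv:2105.14402.

\bibitem{Ho65}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\db$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Ho85}
L.~H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, Berlin, 1985.

\bibitem{LMMW}
B.~Liu, X.~Ma, G.~Marinescu and H.~Wang,
\emph{Heat kernel asymptotics for sequences of holomorphic line bundles},
arXiv:2612.02019.

\bibitem{LL16}
C.-J.~Liu and Z.~Lu, \emph{Abstract Bergman kernel expansion and its
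applications}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1467--1495.

\bibitem{Lu00}
Z.~Lu, \emph{On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem{MM07}
X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman
kernels}, Progress in Mathematics 254, Birkh\"auser, Basel, 2007.

\bibitem{T90}
G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic
manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Z98}
S.~Zelditch, \emph{Szeg\H o kernels and a theorem of Tian},
Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
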